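\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{conjecture}[thm]{Conjecture}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\Ga{\Gamma}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\title[Non-coherence from two involutions]{Non-coherence of arithmetic
hyperbolic lattices from two commuting involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kapovich's theorem that arithmetic lattices of
quaternionic type in $O(n,1)$, $n\ge 4$, are non-coherent. The same argument
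covers lattices of the simplest type, and hence all arithmetic lattices when
$n\ne 7$. The subgroup which is not finitely presented is a semidirect product
of a right-angled Coxeter group with a surface group.
\end{abstract}

\maketitle

\section{Introduction}

A group is {\em non-coherent} if it has a finitely generated subgroup which
admits no finite presentation. Lattices in $O(3,1)$ are coherent by Scott's
theorem \cite{Scott}. In higher dimensions D.~Wise predicted the opposite
behavior (see \cite{Kap}):

\begin{conjecture}\label{conj}
For $n\ge 4$, no lattice in $O(n,1)$ is coherent.
\end{conjecture}

An arithmetic lattice in $O(n,1)$, $n\ge 4$, comes from a quadratic form
({\em simplest type}), from a skew-hermitian form over a quaternion algebra
({\em quaternionic type}), or, only for $n=7$, from triality; see
\cite{LM,VS}. For the simplest type, Conjecture \ref{conj} follows from the
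work of Kapovich, Potyagailo and Vinberg \cite{KPV} and of Agol \cite{Agol08}.
The quaternionic case is the main theorem of Kapovich's paper \cite{Kap}. The
2010 version of that paper assumed virtual fibering of certain 3-manifolds,
which is now known \cite{Agol13}. We treat both types by one argument.

\begin{thm}\label{main}
For $n\ge 4$, every arithmetic lattice in $O(n,1)$ of quaternionic type or of
the simplest type is non-coherent. In particular, for $n\ge 4$, $n\ne 7$, every
arithmetic lattice in $O(n,1)$ is non-coherent.
\end{thm}

The starting configuration is Kapovich's: a fibered 3-manifold group $M$
preserving a subspace $L\cong\HH^3$, and two commuting involutions $s_1,s_2$,
each centralizing an element of $M$ outside the fiber group $F$. In \cite{Kap}
this configuration is organized into a quadrilateral of groups. Its embedding
in the lattice requires separation of double cosets, based on LERF for surface
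groups, and a case analysis of chains of bisectors along paths in a square
complex.

We work instead with the group generated by the $M$-conjugates of $s_1$ and
$s_2$. If $M$ lies in a deep enough normal subgroup of the lattice, then two
such conjugates which both move some point of $L$ a bounded distance must
commute. This uses only residual finiteness. We never have to determine
{\em which} pairs commute, so no double cosets need to be separated. A single
ping-pong argument then shows that the conjugates generate a right-angled
Coxeter group, and that its semidirect product with $M$ embeds in the lattice.
The group $F$ has finitely many orbits of Coxeter generators and infinitely
many orbits of relations, and the theorem follows.

Besides classical facts, we use only Agol's theorem on hyperbolic 3-manifolds,
stated in Section \ref{sec:fib}. It takes the place of the assumption made in
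\cite{Kap}. Like \cite{Kap}, we do not treat the lattices coming from triality.

\medskip
{\bf Historical Remarks.} The use of fibered 3-manifolds to produce
non-coherent Kleinian groups goes back to Kapovich and Potyagailo \cite{KP}. It
was applied to lattices by Bowditch and Mess \cite{BM} and in \cite{KPV,Kap}.
The groups of Section \ref{sec:wreath} are graph-wreath products in the sense
of Kropholler and Martino. Lemma \ref{wreath} is a special case of
\cite[Theorem 2.4 and Lemma 2.5]{KM}, and the proof we include follows the
method of Cornulier \cite{Cor}. Perturbing a fibration in a finite cover so
that it detects prescribed curves is a device used by Sun \cite{Sun}. The use
of involutions and residual finiteness in place of separability is in the
spirit of Long and Niblo \cite{LN}; for rational hyperplanes, a related
separation statement appears in \cite{KPV}.

\section{Graph-wreath products}\label{sec:wreath}

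Let $\Theta$ be a simplicial graph, possibly infinite. The right-angled Coxeter
group $W(\Theta)$ is generated by the vertices of $\Theta$, with relations
$s^2=1$ for each vertex $s$ and $[s,t]=1$ for each edge $\{s,t\}$. A group
acting on $\Theta$ acts on $W(\Theta)$ by automorphisms.

\begin{lem}\label{wreath}
Let a finitely generated group $F$ act on $\Theta$ with finitely many orbits of
vertices and infinitely many orbits of edges. Then $W(\Theta)\rtimes F$ is
finitely generated and not finitely presented.
\end{lem}

\begin{proof}
Let $\Theta_0$ be $\Theta$ with all edges removed. The group
$W(\Theta_0)\rtimes F$ is generated by $F$ and one vertex from each orbit, so
it is finitely generated. The group $W(\Theta)\rtimes F$ is obtained from it by
imposing the edge relations. If $W(\Theta)\rtimes F$ were finitely presented,
finitely many of these relations would suffice. Add the $F$-orbits of the
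corresponding edges to $\Theta_0$, obtaining a graph $\Theta'$. Then
$W(\Theta')\to W(\Theta)$ is injective. However, some edge $\{s,t\}$ of
$\Theta$ is missing from $\Theta'$. Killing all other vertices maps
$W(\Theta')$ onto $\Z_2*\Z_2$, where $s$ and $t$ do not commute. This is a
contradiction.
\end{proof}

\section{Virtual fibrations}\label{sec:fib}

A group $G$ is {\em RFRS} if it has finite-index normal subgroups
$G=G_0\supset G_1\supset\cdots$ with trivial intersection such that $G_{j+1}$
contains the kernel of $G_j\to H_1(G_j;\Q)$ for each $j$.

\begin{thm}[Agol]\label{agol}
The fundamental group of a closed hyperbolic 3-manifold has an RFRS subgroup of
finite index, and some finite cover of the manifold fibers over the circle.
\end{thm}

The first assertion is virtual specialness \cite{Agol13} combined with
\cite[\S2]{Agol08}. The second is deduced from the first by
\cite[Theorem 5.1]{Agol08}; see \cite[Theorem 9.2]{Agol13}.

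\begin{cor}\label{fib}
Let $M_1$ be a discrete cocompact group of isometries of $\HH^3$, and let
$Z_1,Z_2\subset M_1$ be infinite subgroups. There are a finite-index subgroup
$M\subset M_1$ and a homomorphism $\psi:M\to\Z$ with finitely generated kernel
such that $\psi(Z_i\cap M)\ne 0$ for $i=1,2$.
\end{cor}

\begin{proof}
By Selberg's lemma and Theorem \ref{agol}, $M_1$ has an RFRS subgroup $G$ of
finite index such that $\HH^3/G$ is a fibered manifold. Pick
$1\ne a_i\in Z_i\cap G$. The element $a_i$ is nonzero in the rational homology
of the last $G_j$ containing it. So, for $M=G_k$ with $k$ large, suitable
powers of $a_1$ and $a_2$ are nonzero in $H_1(M;\Q)$.

The manifold $\HH^3/M$ fibers, so the classes of nowhere vanishing closed
1-forms make up a nonempty open cone in $H^1(M;\R)$. This cone contains an
integral class $\psi$ which vanishes on neither of the two powers. Integrating
the corresponding form gives a fibration over the circle \cite{Tis}, and
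$\ker\psi$ is the fundamental group of a component of the fiber.
\end{proof}

\section{Bisectors of subspaces}\label{sec:bis}

Let $\varphi$ be the Lorentzian form on $\R^{n,1}$. We take $\HH^n$ to be one
sheet of the hyperboloid $\varphi(x,x)=-1$, and $\Isom(\HH^n)$ to be its
stabilizer in $O(n,1)$. Fix an orthogonal decomposition
$$
\R^{n,1}=P\oplus N,\qquad x=x_P+x_N,
$$
with $N$ positive definite, and put $L=\HH^n\cap P$. For $x\in\HH^n$ set
$$
h(x)=|x_N|=\sinh d(x,L),\qquad \proj(x)=\frac{x_P}{\sqrt{1+h(x)^2}}\in L .
$$
For an involution $w\in\Isom(\HH^n)$ define
$$
Y(w)=\{\proj(x):\ x\in \HH^n,\ h(wx)\le h(x)\}.
$$
This is the projection to $L$ of the points which are at least as close to
$w(L)$ as to $L$. It is nonempty, since it contains $\proj(x)$ or $\proj(wx)$
for each $x$. It equals $L$ if $w(L)=L$. If an isometry $g$ preserves $L$, then
$Y(gwg^{-1})=gY(w)$.

Fix commuting involutions $s_1,s_2\in\Isom(\HH^n)$ with the following
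properties.

\begin{assumption}\label{as1}
(1) For $i=1,2$ we have $s_i(P)\ne P$, and the $(-1)$-eigenspace $N_i$ of $s_i$
meets $P$ only in $0$.

(2) Every nonzero $z\in P$ fixed by $s_1s_2$ satisfies $\varphi(z,z)>0$.
\end{assumption}

\begin{lem}\label{bis}
The set $Y(s_1s_2)$ is bounded, and there is a constant $C$ such that
$d(y,s_iy)\le C$ for all $y\in Y(s_i)\cup Y(s_1s_2)$, $i=1,2$.
\end{lem}

\begin{proof}
Let $w$ be one of $s_1,s_2,s_1s_2$. Suppose that $h(wx)\le h(x)$ and let
$y=\proj(x)$. Then $x$ is a positive multiple of $y+\nu$, where $\nu\in N$ and
$|\nu|<1$. Thus $|(wy)_N+(w\nu)_N|\le|\nu|<1$. It follows that $(wy)_N$ stays
bounded as $y$ ranges over $Y(w)$.

Let $w=s_i$. The vector $s_iy-y$ lies in $N_i$, and its $N$-component is
$(s_iy)_N$. By (1), the projection $N_i\to N$ is injective. So $s_iy-y$ stays
bounded, and hence so does
$$
\varphi(s_iy-y,\,s_iy-y)=2\cosh d(y,s_iy)-2 .
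$$

Let $w=s_1s_2$. If $Y(w)$ were unbounded, its points, rescaled to Euclidean
length $1$, would accumulate at a nonzero null vector $z\in P$ with
$(wz)_N=0$. The vectors $z$ and $wz$ lie in the same half of the light cone.
Hence $z'=z+wz$ is a nonzero vector of $P$, fixed by $w$, with
$\varphi(z',z')\le 0$. This contradicts (2). So $Y(s_1s_2)$ is bounded, and
both displacements are bounded on it.
\end{proof}

\section{A combination theorem for two involutions}\label{sec:comb}

We keep the notation and the assumption of Section \ref{sec:bis}. Let
$\Ga\subset\Isom(\HH^n)$ be a discrete, residually finite group containing
$s_1$ and $s_2$. Let $M_0\subset\Ga$ be a subgroup which preserves $L$ and acts
cocompactly on it. We require all commuting pairs to be congruent:

\begin{assumption}\label{as2}
Let $t_i=m_is_im_i^{-1}$ with $m_i\in M_0$, $i=1,2$. If $t_1$ and $t_2$ are
distinct and commute, then there is $g\in\Isom(\HH^n)$ preserving $L$ such that
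$t_i=gs_ig^{-1}$ for both $i$.
\end{assumption}

The isometry $g$ need not belong to $\Ga$. For a subgroup $M\subset M_0$, let
$S_i$ be the set of $M$-conjugates of $s_i$. Let $\Theta_M$ be the graph with
vertex set $S_1\cup S_2$ in which $s\in S_1$ is joined to $t\in S_2$ whenever
$s$ and $t$ are distinct and commute. The group $M$ acts on $\Theta_M$ by
conjugation. The inclusions of $S_1\cup S_2$ and of $M$ in $\Ga$ define a
homomorphism
$$
\rho: W(\Theta_M)\rtimes M\to\Ga .
$$

\begin{thm}\label{comb}
There is a finite-index subgroup $M_1\subset M_0$ such that $\rho$ is injective
for every subgroup $M\subset M_1$.
\end{thm}

\begin{proof}
Let $C$ be as in Lemma \ref{bis}, and let $B\subset L$ be compact with
$M_0B=L$. Only finitely many nontrivial elements of $\Ga$ move some point of
$B$ by at most $4C$. Choose a finite-index normal subgroup $\Ga'\subset\Ga$
containing none of them. By normality, each nontrivial element of $\Ga'$ moves
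each point of $L$ by more than $4C$. Put $M_1=M_0\cap\Ga'$ and let
$M\subset M_1$.

\medskip
{\em Step 1. If two distinct vertices $s,t$ both move a point $y\in L$ by at
most $C$, then they are adjacent.}

Every element of $S_i$ is congruent to $s_i$ modulo $\Ga'$. If $s$ and $t$
belonged to the same $S_i$, then $st$ would be a nontrivial element of $\Ga'$
moving $y$ by at most $2C$. So we may take $s\in S_1$ and $t\in S_2$. Since
$[s_1,s_2]=1$, the commutator $[s,t]$ lies in $\Ga'$. It moves $y$ by at most
$4C$, so it is trivial.

\medskip
Call an element of $W(\Theta_M)$ a {\em syllable} if it is a vertex or the
product of two adjacent vertices; these vertices are its {\em letters}. We let
$W(\Theta_M)$ act on $\HH^n$ through $\rho$.

\medskip
{\em Step 2. A syllable $w$ does not preserve $L$, and each letter of $w$ moves
each point of $Y(w)$ by at most $C$.}

By Assumption \ref{as2}, after conjugating by an isometry preserving $L$ we may
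suppose that the letters of $w$ are among $s_1,s_2$. The second assertion is
then Lemma \ref{bis}. The first holds for $s_i$ by Assumption \ref{as1}(1), and
for $s_1s_2$ because an involution preserving $L$ fixes a point of $L$,
contrary to Assumption \ref{as1}(2).

\medskip
{\em Step 3. No nontrivial element of $W(\Theta_M)$ preserves $L$.}

Suppose that one does, and write it as a product $w_k\cdots w_1$ of as few
syllables as possible. By Step 2, $k\ge 2$. Pick $x_0\in L$ and put
$x_j=w_jx_{j-1}$. Since $h(x_0)=h(x_k)=0$, the maximum of $h(x_j)$ is attained
at some $j$ with $0<j<k$. We have $w_jx_j=x_{j-1}$ and $w_{j+1}x_j=x_{j+1}$, so
$$
\proj(x_j)\in Y(w_j)\cap Y(w_{j+1}).
$$
By Step 2, all letters of $w_j$ and $w_{j+1}$ move this point by at most $C$.
By Step 1 and its proof, these letters include at most one element of each
$S_i$, and so form a single vertex or a single edge. Hence $w_{j+1}w_j$ is
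trivial or a syllable. This contradicts the minimality of $k$.

\medskip
Finally, let $\rho(wm)=1$ with $w\in W(\Theta_M)$ and $m\in M$. Then $w$
preserves $L$, so $w=1$, and therefore $m=1$.
\end{proof}

\section{Arithmetic lattices and rational involutions}\label{sec:arith}

We describe the two types of lattices together; see \cite{LM,VS} for
background. Let $K\subset\R$ be a totally real number field. Let $V$ be a
finite-dimensional right vector space over $D$ with a nondegenerate form
$\<\,,\>$, where either
\begin{itemize}
\item $D=K$ and the form is symmetric bilinear, or
\item $D$ is a quaternion division algebra over $K$ with
$D_\R=D\otimes_K\R\cong \mathrm{Mat}_2(\R)$, and the form is skew-hermitian:
$\<u\la,v\mu\>=\bar\la\<u,v\>\mu$ and $\<v,u\>=-\overline{\<u,v\>}$.
\end{itemize}
In both cases $V$ has an orthogonal basis, and Witt's theorem holds: an
isometry between subspaces of a nondegenerate space extends to the whole space.
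A subspace is {\em anisotropic} if $\<v,v\>\ne0$ for all its nonzero vectors.

Let $\eps=1$ in the first case, and let $\eps\in D_\R$ be an idempotent of rank
one in the second. To a subspace $U\subset V$ associate the real vector space
$U_+=(U\otimes_K\R)\eps$, of dimension $\dim_DU$ or $2\dim_DU$ respectively. On
$V_+$ the form is symmetric and takes values in the real line
$\bar\eps D_\R\eps$. Identifying this line with $\R$ gives a nondegenerate real
form $\varphi$. The assignment $U\mapsto U_+$ respects sums, intersections and
orthogonal complements, and the isometry group $\mathrm U(V)$ acts faithfully
on $(V_+,\varphi)$. Call a nonzero $v\in V$ {\em positive} if $\varphi$ is
positive definite on $(vD)_+$.

Suppose that $(V_+,\varphi)\cong\R^{n,1}$, and that the isometry group of the
form is compact at every other real place of $K$. Let $\Lambda$ be the
$\Z$-span of a $\Q$-basis of $V$, and put
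$$
\Ga_\Lambda=\{g\in \mathrm U(V):\ g\Lambda=\Lambda,\ g\HH^n=\HH^n\}.
$$
These groups are mutually commensurable lattices in $O(n,1)$. They are
residually finite, being subgroups of $GL(\Lambda)$. A lattice commensurable to
$\Ga_\Lambda$, up to conjugacy, is of the {\em simplest type} if $D=K$, and of
{\em quaternionic type} otherwise.

We use the compactness criterion for arithmetic groups in the following form.

\begin{thm}[\cite{BHC,MT}]\label{compact}
If $U\subset V$ is anisotropic and $U_+$ is indefinite, then the subgroup of
$\Ga_\Lambda$ fixing $U^\perp$ pointwise acts cocompactly on $\HH^n\cap U_+$.
\end{thm}

From now on $n\ge4$.

\begin{lem}\label{U}
There is an anisotropic subspace $U\subset V$ such that $U_+$ has signature
$(3,1)$.
\end{lem}

\begin{proof}
Exactly one vector in an orthogonal basis of $V$ is not positive. If $V$ is
anisotropic, take the span of this vector and three further basis vectors if
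$D=K$, or one further basis vector if $D\ne K$.

Otherwise $D=K$, since $\R^{n,1}$ has no totally isotropic plane, and $K=\Q$,
by compactness at the other places. Then $V$ is the orthogonal sum of a
hyperbolic plane and a positive definite space. Let $V_0$ be a 3-dimensional
subspace of the latter, with discriminant $\Delta>0$. By Hilbert reciprocity,
$V_0$ is anisotropic over some $\Q_p$, and therefore does not represent
$-\Delta$ over $\Q_p$ \cite[Ch.~IV, \S2.2]{Serre}. As $1-8p$ is a square in
$\Q_p$, it does not represent $c=(8p-1)\Delta$ either. Let $U$ be spanned by
$V_0$ and a vector $u$ of the hyperbolic plane with $\<u,u\>=-c$.
\end{proof}

Fix such a $U$, and put $P=U_+$ and $N=(U^\perp)_+$, so that $L\cong\HH^3$.
Let $H\subset \mathrm U(V)$ be the subgroup fixing $U^\perp$ pointwise.

\begin{prop}\label{inv}
There are commuting involutions $s_1,s_2\in \mathrm U(V)\cap\Isom(\HH^n)$ and
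positive vectors $v_1,v_2\in U$ such that:

(a) Assumption \ref{as1} holds.

(b) The condition in Assumption \ref{as2} holds for all $m_1,m_2\in H$.

(c) Every element of $H$ fixing $v_i$ commutes with $s_i$.
\end{prop}

\begin{proof}
Since $n\ge 4$, there is a nonzero $e\in U^\perp$, and it is positive. From an
orthogonal basis of $U$ take a positive vector $v_1$ and the non-positive
vector $u$. For small rational $\delta\ne0$, the vector $v_1+u\delta$ is still
positive. Put
$$
v_2=-(v_1+u\delta)\<v_1,v_1\>^{-1}\<e,e\>,\qquad r_i=e+v_i .
$$
Then $v_2$ is positive and $\<v_1,v_2\>=-\<e,e\>$, so $\<r_1,r_2\>=0$. Each
$r_i$ is positive, being a sum of two orthogonal positive vectors. Let $s_i$
act as $-1$ on $r_iD$ and as $+1$ on $r_i^\perp$. These involutions commute,
and they preserve $\HH^n$ because $N_i=(r_iD)_+$ is positive definite. An
element of $H$ fixing $v_i$ fixes $r_i$, which proves (c).

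(a) Clearly $r_iD\cap U=0$, so $N_i\cap P=0$. Since
$\<r_i,v_i\>=\<v_i,v_i\>\ne0$, the vector $s_iv_i-v_i\in r_iD$ is nonzero.
Hence $s_i(U)\ne U$, and $s_i(P)\ne P$. A vector $z\in P$ fixed by $s_1s_2$ is
orthogonal to $(r_1D)_+$, $(r_2D)_+$ and $(eD)_+$. As $u$ lies in the span of
$r_1,r_2,e$, the vector $z$ is orthogonal to $(uD)_+$. This space contains a
point of $\HH^n$, so $z=0$ or $\varphi(z,z)>0$.

(b) The $(-1)$-eigenspace of $t_i=m_is_im_i^{-1}$ in $V$ is the line
$(e+m_iv_i)D$. If $t_1$ and $t_2$ commute, then $t_1$ preserves the second
line, and acts on it as $\pm1$ because $D$ is a division algebra. If also
$t_1\ne t_2$, the sign is $+1$, so the two lines are orthogonal:
$$
\<m_1v_1,m_2v_2\>=-\<e,e\>=\<v_1,v_2\>.
$$
Thus $(m_1v_1,m_2v_2)$ and $(v_1,v_2)$ have the same Gram matrix. This matrix
is nondegenerate, since $v_1,v_2$ are independent and $U$ is anisotropic.
Witt's theorem, applied in $U$, gives $g\in H$ with $gv_i=m_iv_i$ for both $i$.
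Then $gs_ig^{-1}=t_i$, and one of $\pm g$ preserves $\HH^n$ and $L$.
\end{proof}

\section{Proof of non-coherence}

\begin{proof}[Proof of Theorem \ref{main}]
Finite generation and finite presentability are commensurability invariants,
and hence so is coherence. It therefore suffices to treat one group
$\Ga=\Ga_\Lambda$. Take $s_i$ and $v_i$ from Proposition \ref{inv}. Replacing
$\Lambda$ by $\Lambda+s_1\Lambda+s_2\Lambda+s_1s_2\Lambda$, we arrange that
$s_1,s_2\in\Ga$.

The discrete group $M_0=\Ga\cap H$ acts faithfully on $L\cong\HH^3$, and
cocompactly by Theorem \ref{compact}. Let $Z_i$ be the stabilizer of $v_i$ in
$M_0$. By the same theorem, applied to $U\cap v_i^\perp$, the group $Z_i$ acts
cocompactly on a plane or a geodesic. In particular it is infinite.

Let $M_1\subset M_0$ be given by Theorem \ref{comb}. Apply Corollary \ref{fib}
to $M_1$ and the subgroups $Z_i\cap M_1$. We obtain $M\subset M_1$ and
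$\psi:M\to\Z$ such that $F=\ker\psi$ is finitely generated and
$\psi(Z_i\cap M)\neq0$. By Theorem \ref{comb}, the group
$W(\Theta_M)\rtimes F$ embeds in $\Ga$.

It remains to count orbits. The $M$-orbit of a vertex or an edge with
stabilizer $A\subset M$ splits into $[\psi(M):\psi(A)]$ orbits of $F$. The
stabilizer of the vertex $s_i$ contains $Z_i\cap M$, so $F$ has finitely many
orbits of vertices. The stabilizer of the edge $\{s_1,s_2\}$ commutes with
$s_1s_2$, so it preserves the nonempty bounded set $Y(s_1s_2)$. It is therefore
finite, and $F$ has infinitely many orbits of edges. By Lemma \ref{wreath}, the
subgroup $W(\Theta_M)\rtimes F$ of $\Ga$ is finitely generated and not finitely
presented.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol08} I.~Agol, {\em Criteria for virtual fibering}, J. Topol. 1
(2008), 269--284.

\bibitem{Agol13} I.~Agol, {\em The virtual Haken conjecture}, with an appendix
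by I.~Agol, D.~Groves and J.~Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem{BHC} A.~Borel and Harish-Chandra, {\em Arithmetic subgroups of
algebraic groups}, Ann. of Math. (2) 75 (1962), 485--535.

\bibitem{BM} B.~Bowditch and G.~Mess, {\em A 4-dimensional Kleinian group},
Trans. Amer. Math. Soc. 344 (1994), 391--405.

\bibitem{Cor} Y.~de Cornulier, {\em Finitely presented wreath products and
double coset decompositions}, Geom. Dedicata 122 (2006), 89--108.

\bibitem{Kap} M.~Kapovich, {\em Noncoherence of arithmetic hyperbolic
lattices}, Geom. Topol. 17 (2013), 39--71. Comparisons in the text refer to the
version of May 2010, arXiv:1005.4135.

\bibitem{KP} M.~Kapovich and L.~Potyagailo, {\em On the absence of Ahlfors'
finiteness theorem for Kleinian groups in dimension three}, Topology Appl. 40
(1991), 83--91.

\bibitem{KPV} M.~Kapovich, L.~Potyagailo and E.~Vinberg, {\em Noncoherence of
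some lattices in $\Isom(\HH^n)$}, Geom. Topol. Monogr. 14 (2008), 335--351.

\bibitem{KM} P.~H.~Kropholler and A.~Martino, {\em Graph-wreath products and
finiteness conditions}, J. Pure Appl. Algebra 220 (2016), 422--434;
arXiv:1407.0302.

\bibitem{LM} J.-S.~Li and J.~Millson, {\em On the first Betti number of a
hyperbolic manifold with an arithmetic fundamental group}, Duke Math. J. 71
(1993), 365--401.

\bibitem{LN} D.~Long and G.~Niblo, {\em Subgroup separability and 3-manifold
groups}, Math. Z. 207 (1991), 209--215.

\bibitem{MT} G.~D.~Mostow and T.~Tamagawa, {\em On the compactness of
arithmetically defined homogeneous spaces}, Ann. of Math. (2) 76 (1962),
446--463.

\bibitem{Scott} P.~Scott, {\em Finitely generated 3-manifold groups are
finitely presented}, J. London Math. Soc. (2) 6 (1973), 437--440.

\bibitem{Serre} J.-P.~Serre, {\em A Course in Arithmetic}, Graduate Texts in
Mathematics 7, Springer, 1973.

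\bibitem{Sun} H.~Sun, {\em Non-LERFness of arithmetic hyperbolic manifold
groups and mixed 3-manifold groups}, Duke Math. J. 168 (2019), 655--696;
arXiv:1608.04816.

\bibitem{Tis} D.~Tischler, {\em On fibering certain foliated manifolds over
$S^1$}, Topology 9 (1970), 153--154.

\bibitem{VS} E.~B.~Vinberg and O.~V.~Shvartsman, {\em Discrete groups of
motions of spaces of constant curvature}, in Geometry II, Encyclopaedia Math.
Sci. 29, Springer, 1993, 139--248.

\end{thebibliography}

\end{document}
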